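\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\HL}{{\mathcal H}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Extremal properties of heat kernel coefficients]{Heat kernel coefficients of the holographic Laplacian, determinants and their extremal properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juhl proved extremal properties at Einstein metrics for functionals derived from the sub-leading heat kernel coefficient of the holographic Laplacian. He stated two conjectures, one on the higher coefficients and one on the determinant of the conformal Laplacian. We settle both. On a spherical space form of dimension $n$, we decide for each integrated coefficient $a_{(2j,2k)}$ of weight at most $n$ whether it has a local extremum of the expected type in the conformal class. Apart from a few exceptional values of $j$, the criterion is $n-2j-2k\ge\sqrt{n-2j}$. The first conjecture therefore fails in all even dimensions $n\ge10$, although its case $j=2$ holds at every positive Einstein metric. The second conjecture is true. It implies Branson's conjectured determinant inequality on all even-dimensional spheres for conformal metrics which are $C^0$-close to the round one.
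\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and formulation of the main results}

Let $(M^n,g)$ be a closed connected Riemannian manifold with non-positive Laplacian $\Delta$ and conformal Laplacian $P_2=\Delta-\frac{n-2}{4(n-1)}\scal$. Let $[g]_1$ be the set of conformal metrics with the same volume as $g$. Branson conjectured that, for even $n$, the round metric on $\s^n$ minimizes $(-1)^{n/2}\log\det(-P_2)$ on $[g]_1$ (see \cite{B07}, \cite{Or}). This is known for $n=2$ \cite{On}, $n=4$ \cite{BCY} and $n=6$ \cite{B95}. The proofs use explicit formulas for the heat kernel coefficient $a_n$ of $P_2$, and such formulas quickly become unmanageable as $n$ grows.

Juhl \cite{J} embedded $P_2$ into a family of operators. Let $g_+=r^{-2}(dr^2+g(r))$ be an even Poincar\'e-Einstein metric with $g(0)=g$, and let $w=(\det g(r)/\det g)^{1/4}$. By Section 11 of \cite{J}, his {\em holographic Laplacian} is
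\begin{equation}\label{H}
\HL(r;g)=w\circ(\Delta_{g(r)}+E(r))\circ w^{-1},\qquad E(r)=-w^{-1}\Big(\partial_r^2-\frac{n-1}{r}\partial_r\Big)w.
\end{equation}
On the diagonal, its heat kernel with respect to $dv_g$ has an expansion $(4\pi t)^{-n/2}\sum_jt^ja_{2j}(r)$. We write
$$
a_{2j}(r)\sim\sum_{k\ge0}a_{(2j,2k)}r^{2k},\qquad \A_{(2j,2k)}(g)=\int_Ma_{(2j,2k)}\,dv_g.
$$
The $a_{(2j,2k)}$ are local Riemannian invariants of weight $2j+2k$; for even $n$ we require $2k\le n-2$. The $a_{2j}=a_{(2j,0)}$ are the heat kernel coefficients of $P_2=\HL(0)$, and the $v_{2k}=a_{(0,2k)}$ are the renormalized volume coefficients.

For $j\le1$, the following is known at Einstein metrics of positive scalar curvature. Chang, Fang and Graham \cite{CFG} showed that $(-1)^k\A_{(0,2k)}$ has a local minimum on $[g]_1$ if $0<2k<n$. Juhl's extremal theorem (\cite{J}, Theorem 1.9) gives a local minimum of $(-1)^{k+1}\A_{(2,2k)}$, corrected by a multiple of $\int v_{2k+2}\,dv$. In the critical case $2k=n-2$, the correction is constant on the conformal class. Conjecture 13.2 of \cite{J} predicts that, at constant positive curvature, the Hessians of all critical functionals $(-1)^{n/2}\A_{(2j,n-2j)}$, $1\le j\le n/2-1$, are positive modulo conformal diffeomorphisms. Beyond $j=1$, it is verified there for $(n,j)=(6,2)$. Conjecture 13.1 makes the same prediction for $(-1)^{n/2}\log\det(-P_2)$, and is verified there for $n\le6$.

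We say that $\F$ has a {\em strict local minimum} at $g$ if $\F\ge\F(g)$ on a $C^\infty$-neighbourhood of $g$ in $[g]_1$, with equality only at pull-backs of $g$ by conformal diffeomorphisms. Our first main result treats all $j$, in dimensions of either parity.

\begin{thm}\label{main}
Let $(M^n,g)$ be closed with constant positive curvature. Let $j\ge1$, $k\ge0$ and $2j+2k\le n$. If $k=0$, assume that $2j\le n-3$. Then $(-1)^{j+k}\A_{(2j,2k)}$ has a strict local minimum at $g$ if and only if
\begin{equation}\label{crit}
j\le2\quad\text{or}\quad 2j=n-2\quad\text{or}\quad n-2j-2k\ge\sqrt{n-2j}.
\end{equation}
In all other cases, $g$ is a critical point on $[g]_1$ whose Hessian is negative definite on a subspace of finite codimension. On $\s^n$ and $\mathbb{RP}^n$ it is then a saddle point.
\end{thm}

The proof also covers the three excluded cases with $k=0$. The functionals $\int a_n\,dv$ and $\int a_{n-2}\,dv$ are constant on the conformal class, and for $2j=n-1$ the functional $(-1)^{j+1}\int a_{2j}\,dv$ has a strict local minimum.

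In the critical case $2j+2k=n$, it follows that the positivity in Conjecture 13.2 holds precisely for $j\in\{1,2,n/2-1\}$. The first counterexample is $\A_{(6,4)}$ on $\s^{10}$. For $j=2$, we can drop the assumption of constant curvature.

\begin{thm}\label{einstein}
Let $(M^n,g)$ be a closed Einstein manifold of positive scalar curvature and even dimension $n\ge6$. Then $(-1)^{n/2}\A_{(4,n-4)}$ has a strict local minimum at $g$.
\end{thm}

The corresponding statement for $j=n/2-1$ is false in general (Proposition \ref{product}). We turn to the determinant. Here $\F^\bullet[\varphi]$ denotes the derivative of $\F(e^{2\ep\varphi}g)$ at $\ep=0$, and $\F^{\bullet\bullet}[\varphi]$ the Hessian of $\F|_{[g]_1}$ at a critical point.

\begin{thm}\label{det}
Let $(M^n,g)$ be closed, of even dimension $n\ge4$ and of constant curvature $1$. Then
\begin{equation}\label{det-hess}
(4\pi)^{\frac n2}(\log\det(-P_2))^{\bullet\bullet}[\varphi]=(-1)^{\frac n2+1}\int_M\varphi\,(\Delta+n)\Pi(-\Delta)\varphi\,dv,
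\end{equation}
where the polynomial $\Pi$ has degree $n/2-1$ and is positive at all positive eigenvalues of $-\Delta$. Moreover, there is $\ep>0$ such that
$$
(-1)^{\frac n2}\log\det(-P_2(\hat g))\ge(-1)^{\frac n2}\log\det(-P_2(g))
$$
for all $\hat g=e^{2\varphi}g\in[g]_1$ with $\max|\varphi|<\ep$. Equality holds only for pull-backs of $g$ by conformal diffeomorphisms.
\end{thm}

This proves Conjecture 13.1 of \cite{J}. It also proves Branson's inequality near the round metric, with no condition on the derivatives of $\varphi$. We do not prove the global inequality.

The key to Theorems \ref{main} and \ref{det} is the following result. Let $\lambda_\ell=\ell(\ell+n-1)$ be the eigenvalues of $-\Delta$ on the unit sphere.

\begin{thm}\label{pos}
Let $n\ge2$, $1\le j\le n/2$ and $2j\ne n-2$. On the unit sphere $\s^n$,
\begin{equation}\label{lin}
a_{2j}^\bullet[\varphi]=(-1)^j(n-2-2j)(-\Delta-n)\,q_j(-\Delta)\varphi
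\end{equation}
with a polynomial $q_j$ of degree $j-1$ such that $q_j(\lambda_\ell)>0$ for all $\ell\ge2$. If $2j=n$, then also $q_j(\lambda_1)>0$.
\end{thm}

In the terminology of Case, Lin and Yuan \cite{CLY}, these heat kernel coefficients, with the appropriate signs, are variationally stable at the sphere. That paper examines stability for invariants of weight at most $6$, for $Q$-curvatures and for the $v_{2k}$.

Several other works study Hessians of spectral invariants on spheres. Okikiolu \cite{Ok} and M{\o}ller and {\O}rsted \cite{MO} treat conformally invariant functionals, such as $\det(-P_2)$ in odd dimensions, for which the conformal directions are trivial. M{\o}ller \cite{M} uses the leading symbol of the Hessian to prove finiteness of the Morse index for Dirac determinants. In physics, second-order perturbations on spheres have been expressed by spectral sums; see \cite{MM} and \cite{HK}.

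We need the sign of every eigenvalue, and we obtain it by induction on the dimension. The induction combines two classical tools: the relation between the heat kernels of $\s^n$ and $\s^{n+2}$ (see \cite{C}), and the virial identity for the double-commutator $[\Delta,[\Delta,\phi]]$.

Section \ref{s-var} reduces the second variation of $\A_{(2j,2k)}$ to quantities attached to $P_2$, and Section \ref{s-sphere} evaluates the result at constant curvature. Section \ref{s-rec} establishes the recursions in the dimension. We prove Theorem \ref{pos} in Section \ref{s-pos}, and Theorems \ref{main}--\ref{det} in Section \ref{s-ext}. Section \ref{s-open} contains examples. The appendix determines the signs of the heat kernel coefficients of spheres.

\section{Conformal variation at Einstein metrics}\label{s-var}

Throughout, we set
$$
N=n-2j,\qquad D=n-2j-2k,\qquad I_j(g)=\int_Ma_{2j}\,dv_g.
$$
We use the following results of \cite{BO} and \cite{PR}. Heat kernel expansions may be differentiated term by term in $t$ and in smooth parameters. We have $I_j^\bullet[\varphi]=N\int\varphi a_{2j}\,dv$. For even $n$,
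\begin{equation}\label{known}
a_{n-2}^\bullet[\varphi]=-(n-2)\varphi a_{n-2},\qquad (4\pi)^{\frac n2}(\log\det(-P_2))^\bullet[\varphi]=-2\int_M\varphi a_n\,dv,
\end{equation}
where the second formula requires $\ker P_2=0$.

We begin by writing $\HL(r)$ in terms of the conformal Laplacian of a hypersurface.

\begin{lemm}\label{hyper}
Assume that $\Ric(g_+)=-ng_+$. Let $S$ be the shape operator of a level set of $r$ with respect to $g_+$, and let $S_0$ be its trace-free part. Then
$$
r^2\,w^{-1}\circ\HL(r;g)\circ w=P_2(r^{-2}g(r))+\frac{n}{4(n-1)}|S_0|^2.
$$
\end{lemm}

\begin{proof}
Let $s=-\log r$. For the normal $\partial_s$, we have $H=\tr S=n+2\partial_s\log w$. The Riccati equation $\partial_sH=n-|S|^2$ gives
$$
r^2E=-w^{-1}(\partial_s^2+n\partial_s)w=\frac{n^2-H^2}{4}-\frac{\partial_sH}{2}=\frac{n(n-2)}4+\frac{|S|^2}2-\frac{H^2}4.
$$
By the Gauss equation, the level set has scalar curvature $H^2-|S|^2-n(n-1)$. Adding $\frac{n-2}{4(n-1)}$ times this to $r^2E$ gives $\frac{n}{4(n-1)}(|S|^2-H^2/n)$. Now use \eqref{H}.
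\end{proof}

Let $\Ric(g)=(n-1)g$, and put $\rho=r^2/4$ and $\kappa=(1+\rho)/(1-\rho)$. Then $g(r)=(1-\rho)^2g$, and
$$
g_+=ds^2+F(s)^2g,\qquad F(s)=e^s-e^{-s}/4,
$$
is an exact Einstein metric. Note that $\partial_s\log F=\kappa$ and $F^{-2}=\kappa^2-1=-\partial_s\kappa$. Let $\nabla_0^2\varphi$ be the trace-free Hessian of $\varphi$. Let $dI_j$ be the differential of $I_j$ at $g$ on the space of all metrics, and set $I_j''[\varphi]=\partial_\ep^2|_0I_j(e^{2\ep\varphi}g)$.

\begin{prop}\label{second}
At $\ep=0$, the integral of $a_{2j}(r)$ for the metric $e^{2\ep\varphi}g$ has first derivative $(1-\rho)^N\kappa N\int\varphi a_{2j}\,dv$. Its second derivative is
\begin{equation}\label{sv}
(1-\rho)^N\Big(\kappa^2I_j''[\varphi]+2\,dI_j(h)+\frac{n(\kappa^2-1)}{2(n-1)}\int_Ma_{2j-2}|\nabla^2_0\varphi|^2dv\Big),
\end{equation}
where $h=(\kappa^2-1)(d\varphi\otimes d\varphi-\varphi^2g)-\kappa(\kappa-1)|d\varphi|^2g$.
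\end{prop}

\begin{proof}
Let $\hat g=e^{2\ep\varphi}g$. Near $r=0$ there is a unique function $\hat r=re^\omega$ with $\omega|_{r=0}=\ep\varphi$ and $|d\log\hat r|_{g_+}=1$, and it puts $g_+$ into normal form relative to $\hat g$ (see \cite{G}). Thus we may apply Lemma \ref{hyper} to its level sets. Write the level set $\hat r=e^{-s}$ as the graph of $s+u(s,\cdot)$ over $M$. The conditions on $\hat r$ become
$$
(1+\partial_su)^2=1+F(s+u)^{-2}|du|_g^2,\qquad \lim_{s\to\infty}u=\ep\varphi.
$$
Since $\int_s^\infty F^{-2}=\kappa-1$, we get $u=\ep\varphi-\frac{\ep^2}2(\kappa-1)|d\varphi|^2+O(\ep^3)$. The induced metric is therefore
$$
F(s+u)^2g+du\otimes du=F(s)^2g_\ep,\qquad g_\ep=e^{2\ep\kappa\varphi}g+\ep^2h+O(\ep^3).
$$
The slices of $g_+$ are umbilic and its radial curvatures equal $-1$. So the graph has $S_0=-\ep F^{-2}\nabla_0^2\varphi+O(\ep^2)$, with an index raised by $g$. As $rF=1-\rho$, the operator $\HL(r;\hat g)$ is conjugate to
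$$
(1-\rho)^{-2}\Big(P_2(g_\ep)+\ep^2\frac{n(\kappa^2-1)}{4(n-1)}|\nabla_0^2\varphi|^2+O(\ep^3)\Big).
$$
The prefactor multiplies the $j$-th integrated heat kernel coefficient by $(1-\rho)^N$. By Duhamel's formula, a potential $V$ changes that coefficient by $\int Va_{2j-2}\,dv$ to first order. Both formulas follow.
\end{proof}

The family $\hat g(r)$ is smooth in $(\ep,r)$ up to $r=0$, so we may expand these formulas in $r$. Let $N\ge2$, $0\le2k\le N$ and
$$
\gamma=\frac{4^{-k}}{N(N-1)}\binom Nk>0.
$$
By the binomial theorem, the coefficient of $r^{2k}$ is obtained by replacing the factor $(1-\rho)^N$ by $(-1)^k\gamma$ and substituting linearly
\begin{equation}\label{rule}
1\mapsto N(N-1),\qquad\kappa\mapsto(N-1)D,\qquad\kappa^2\mapsto D^2-N.
\end{equation}
In particular, the first variation vanishes if $D=0$. We shall also use Bochner's formula
\begin{equation}\label{bochner}
\int_M|\nabla^2_0\varphi|^2dv=\frac{n-1}n\int_M\varphi\,\Delta(\Delta+n)\varphi\,dv.
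\end{equation}

\section{Asymptotic expansions on spheres}\label{s-sphere}

We work on the unit sphere $\s^n$, $n\ge2$, and indicate the dimension by a superscript where necessary. Fix $o\in\s^n$. Let $\theta$ be the distance from $o$, and put
$$
x=\cos\theta,\qquad\sigma=x-1,\qquad\alpha_j=(-1)^ja_{2j}(\s^n).
$$
Let $K_t$ be the heat kernel of $P_2$ with source $o$, and let $B_t=\int_0^tK_sK_{t-s}\,ds$.

The linearization at $f=0$ of the coefficient $a_{2j+2}$ of $P_2+f$ is a rotation invariant differential operator of order at most $2j$. We write it as $(-1)^jy_j(-\Delta)f$ with a polynomial $y_j$, and set
$$
L_j[f]=(y_j(-\Delta)f)(o),\qquad q_j(\lambda)=\frac{y_j(\lambda)-y_j(n)}{\lambda-n}.
$$
Then $L_j[1]=y_j(0)=\alpha_j$ and $L_j[x]=y_j(n)$. Duhamel's formula gives
\begin{equation}\label{duh}
\int_{\s^n}fB_t\,dv\sim(4\pi t)^{-\frac n2}\,t\sum_{j\ge0}(-t)^jL_j[f].
\end{equation}
The leading coefficient of $y_j$ is the same as in flat space, where the sum in \eqref{duh} has the symbol $\int_0^1e^{-t\tau(1-\tau)|\xi|^2}d\tau$. Hence
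\begin{equation}\label{lead}
y_j(\lambda)=\frac{j!}{(2j+1)!}\lambda^j+\text{lower-order terms}.
\end{equation}
The heat equation also shows that
\begin{equation}\label{dt}
\int_0^t\int_{\s^n}fK_s\,P_2K_{t-s}\,dv\,ds=\partial_t\int_{\s^n}fB_t\,dv-f(o)K_t(o).
\end{equation}

\begin{lemm}\label{linear}
Formula \eqref{lin} holds for all $j\ge0$. Moreover,
\begin{equation}\label{ward}
(N-2)y_j(n)=(n-2)\alpha_j,\qquad(N-2)L_j[\sigma]=2j\alpha_j.
\end{equation}
\end{lemm}

\begin{proof}
By conformal covariance, the operator $e^{-\ep\varphi}P_2e^{-\ep\varphi}$ on $L^2(g)$ has the heat kernel coefficients $e^{n\ep\varphi}a_{2j}(e^{2\ep\varphi}g)$. By Duhamel's formula, the $\ep$-derivative of its heat kernel at $(o,o)$ is $-2$ times \eqref{dt} for $f=\varphi$. Comparing coefficients, we find
$$
n\alpha_j\varphi(o)+(-1)^ja_{2j}^\bullet[\varphi](o)=(N-2)L_j[\varphi]+2\alpha_j\varphi(o).
$$
The variation $\varphi=x$ is induced by conformal diffeomorphisms, so $a^\bullet_{2j}[x]=0$. This gives the first identity in \eqref{ward}, and with it \eqref{lin}. The second identity follows from $L_j[\sigma]=y_j(n)-\alpha_j$.
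\end{proof}

By locality, \eqref{lin} holds on every manifold of constant curvature $1$.

\begin{prop}\label{hessian}
Let $(M^n,g)$ be closed with constant curvature $1$, and let $j\ge1$, $N\ge2$, $0\le2k\le N$. Then $\A_{(2j,2k)}$ is critical at $g$ on $[g]_1$, and its Hessian is given by a polynomial in $\Delta$. If $-\Delta\varphi=\lambda\varphi$ with $\lambda>0$ and $\int\varphi^2dv=1$, then
$$
(-1)^{j+k}\A_{(2j,2k)}^{\bullet\bullet}[\varphi]=\gamma N(\lambda-n)\Theta(\lambda),
$$
where
\begin{multline}\label{theta}
\Theta(\lambda)=(D^2-N)(N-2)q_j(\lambda)\\+\frac{(N-D)((n-1)D+2j)}n\,\alpha_j+\frac{N^2-D^2}{2N}\,\alpha_{j-1}\lambda.
\end{multline}
\end{prop}

\begin{proof}
Criticality follows from Proposition \ref{second}, since $a_{2j}$ is constant. The gradient of $I_j$ is a natural tensor, and hence a constant multiple of $g$. Therefore
$$
dI_j(h)=\frac N{2n}a_{2j}\int_M\tr h\,dv,\qquad I_j''[\varphi]=N\int_M\varphi\,(na_{2j}\varphi+a_{2j}^\bullet[\varphi])\,dv.
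$$
A volume preserving curve with conformal factor $\ep\varphi+\frac{\ep^2}{2}\psi+\cdots$ has $\int\psi\,dv=-n$. The first variation in the direction $\psi$ adds $-nN\kappa a_{2j}$ to the bracket in \eqref{sv}. By \eqref{lin} and \eqref{bochner}, the bracket then equals $(-1)^j(\lambda-n)$ times
$$
N(N-2)\kappa^2q_j(\lambda)+N\Big(\kappa-\kappa^2+\frac{\kappa^2-1}n\Big)\alpha_j-\frac{\kappa^2-1}2\alpha_{j-1}\lambda.
$$
It remains to apply \eqref{rule}.
\end{proof}

\section{Recursions in the dimension}\label{s-rec}

We regard a polynomial in $x$ as a function on spheres of all dimensions. Let $\phi_\ell=\phi_\ell^n$ be the zonal harmonic of degree $\ell$ with $\phi_\ell(o)=1$. Primes denote derivatives in $\theta$. For $\ell\ge1$, we introduce the polynomials
$$
f_\ell=-\frac n{\lambda_\ell}\phi_\ell''=(\sin\theta\,\phi^{n+2}_{\ell-1})'.
$$
Thus $f_1=x$ and $f_2=2x^2-1$. The standard recurrences and the differential equation of the Gegenbauer polynomials give
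\begin{align}
(2\ell+n-1)f_\ell&=\ell(\ell+n)\phi^{n+2}_\ell-(\ell-1)(\ell+n-1)\phi^{n+2}_{\ell-2},\label{geg1}\\
\ell f_\ell&=n(\ell+n-1)\phi^n_\ell-(n-1)(\ell+n)\phi_\ell^{n+2}.\label{geg2}
\end{align}
The next result relates the pairs $(n,j)$ and $(n+2,j+1)$, which have the same value of $N$. Quantities without a superscript refer to $\s^n$.

\begin{prop}\label{rec}
Let $n\ge2$, $j\ge0$ and $\ell\ge1$. Let $f$ be a polynomial in $x$ with $f(o)=0$. Then
\begin{align}
nL^{n+2}_{j+1}[f]&=(N-4)L_{j+1}[f]+L_j\big[\tfrac{n(n-2)}2f-\Delta f\big],\label{R1}\\
2L^{n+2}_{j+1}[f_\ell-x]&=\lambda_\ell\,y_j(\lambda_\ell)-n\,y_j(n).\label{R2}
\end{align}
\end{prop}

\begin{proof}
The operator $(2\pi)^{-1}\partial_x$ maps the projection kernel for degree $\ell$ on $\s^n$ to that for degree $\ell-1$ on $\s^{n+2}$. The corresponding eigenvalues of $-P_2$ both equal $(\ell+\frac n2)(\ell+\frac n2-1)$. Hence
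\begin{equation}\label{shift}
K_t^{n+2}=\frac1{2\pi}\partial_xK_t=-\frac{K_t'}{2\pi\sin\theta}.
\end{equation}
Let $V_t=\int_0^tK_s'K_{t-s}'\,ds$. The volumes of $\s^{n+1}$ and $\s^{n-1}$ have the ratio $2\pi/n$. So, for every polynomial $f$,
\begin{equation}\label{V}
\int_{\s^n}fV_t\,dv=2\pi n\int_{\s^{n+2}}fB_t^{n+2}dv\sim\frac n2(4\pi t)^{-\frac n2}\sum_{j\ge0}(-t)^jL_j^{n+2}[f].
\end{equation}
If $f(o)=0$, the product rule for $\Delta(K_sK_{t-s})$ and \eqref{dt} yield
$$
2\int_{\s^n}fV_t\,dv=\int_{\s^n}\Big(\Delta f-\frac{n(n-2)}2f\Big)B_t\,dv-2\partial_t\int_{\s^n}fB_t\,dv.
$$
Comparing the coefficients of $(4\pi t)^{-n/2}(-t)^{j+1}$ proves \eqref{R1}.

For a zonal function $\phi$, the double-commutator $[\Delta,[\Delta,\phi]]$ is symmetric, has the principal part $4(\nabla^2\phi,\nabla^2)$ and maps $1$ to $\Delta^2\phi$. Thus
$$
[\Delta,[\Delta,\phi]]u=4\operatorname{div}(\nabla^2\phi(\nabla u))+(\Delta^2\phi)u.
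$$
The function $G(s)=\int K_{t-s}[\Delta,\phi]K_s\,dv$ has the derivative $-\int K_{t-s}[\Delta,[\Delta,\phi]]K_s\,dv$. Since $[\Delta,\phi]$ is skew-symmetric, its limits at the end points are $G(t)=-G(0)=\Delta\phi(o)K_t(o)$. Integration over $s$ gives
$$
4\int_{\s^n}\phi''V_t\,dv=\int_{\s^n}(\Delta^2\phi)B_t\,dv+2\Delta\phi(o)K_t(o).
$$
For $\phi=\phi_\ell$, this and \eqref{V} imply $2L^{n+2}_{j+1}[f_\ell]=\lambda_\ell y_j(\lambda_\ell)+2\alpha_{j+1}$. Subtracting the case $\ell=1$ proves \eqref{R2}.
\end{proof}

We write out the cases of lowest degree. We have $-\Delta\sigma=n\sigma+n$ and $-\Delta\sigma^2=2(n+1)\sigma^2+2(n+2)\sigma$. Also $f_2-x=2\sigma^2+3\sigma$ and $n(\phi_2-x)=(n+1)\sigma^2+(n+2)\sigma$. It follows that
\begin{equation}\label{q2}
q_j(0)=\frac{L_j[\sigma]}n,\qquad q_j(\lambda_2)=q_j(0)+\frac{\lambda_2\,L_j[\sigma^2]}{2n(n+2)},
\end{equation}
and Proposition \ref{rec} gives
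\begin{align}
nL^{n+2}_{j+1}[\sigma]&=(N-4)L_{j+1}[\sigma]+L_j\big[\tfrac{n^2}2\sigma+n\big],\label{e1}\\
nL^{n+2}_{j+1}[\sigma^2]&=(N-4)L_{j+1}[\sigma^2]+L_j\big[(\tfrac{n^2}2+n+2)\sigma^2+2(n+2)\sigma\big],\label{e2}\\
nL^{n+2}_{j+1}[2\sigma^2+3\sigma]&=L_j\big[(n+1)^2\sigma^2+(\tfrac32n^2+4n+2)\sigma+\tfrac{n(n+2)}2\big].\label{e3}
\end{align}
By \eqref{ward}, $(N-4)L_{j+1}[\sigma]=2(j+1)\alpha_{j+1}$. So \eqref{e1} and \eqref{e3} imply
\begin{equation}\label{e4}
2nL^{n+2}_{j+1}[\sigma^2]=(n+1)^2L_j[\sigma^2]+(4n+2)L_j[\sigma]+\tfrac{n(n-4)}2\alpha_j-6(j+1)\alpha_{j+1}.
\end{equation}
Finally, we eliminate $L^{n+2}_{j+1}$ from \eqref{e1}--\eqref{e3} and replace $j$ by $j-1$. For $j\ge1$, this gives
\begin{equation}\label{e5}
(N-2)L_j[2\sigma^2+3\sigma]=\tfrac{n(n-4)}2\alpha_{j-1}-L_{j-1}[3\sigma^2+6\sigma].
\end{equation}

\section{Proof of Theorem \ref{pos}}\label{s-pos}

Call $(n,j)$ {\em admissible} if $j\ge1$, $N\ge0$ and $N\ne2$. In view of Lemma \ref{linear} and \eqref{lead}, only the positivity remains to be proved. Lemma \ref{signs} in the appendix shows that, for $j\ge1$,
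$$
\alpha_j>0\ \text{ if }N\ge3,\qquad0<\alpha_{j+1}<-\alpha_j\ \text{ if }N\in\{0,1\}.
$$
By \eqref{ward}, every admissible pair therefore satisfies
\begin{equation}\label{first}
y_j(n)\ge0,\qquad L_j[\sigma]>0.
\end{equation}

\begin{lemm}\label{convex}
For every admissible pair, $L_j[\sigma^2]\ge0$.
\end{lemm}

\begin{proof}
As $\sigma^2$ vanishes to fourth order at $o$, we have $L_1[\sigma^2]=0$. Every other admissible pair has the form $(n+2,j+1)$ with $(n,j)$ admissible. We use induction on the dimension.

If $N\ge4$, all terms on the right-hand side of \eqref{e2} are non-negative. Indeed, either $N=4$ or $(n,j+1)$ is admissible.

If $N=3$, then $n\ge5$ and $\alpha_{j+1}<0<\alpha_j$. So all terms on the right-hand side of \eqref{e4} are non-negative.

If $N\in\{0,1\}$, then $L_j[\sigma]\ge\frac n2|\alpha_j|$ by \eqref{ward}. Also $6(j+1)\alpha_{j+1}\le3(n+2)|\alpha_j|$. Hence the right-hand side of \eqref{e4} is at least
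\[
\Big(n(2n+1)-\frac{n(n-4)}2-3(n+2)\Big)|\alpha_j|=\frac32(n^2-4)|\alpha_j|\ge0.\qedhere
\]
\end{proof}

{\bf The case $\ell=2$.} It follows from \eqref{q2}, \eqref{first} and Lemma \ref{convex}.

\smallskip
{\bf The case $\ell\ge3$.} We fix $N$ and use induction on $j$. By \eqref{lead}, $q_1=1/6$. Assume the claim for $(n,j)$, and put $\delta_\ell=L^{n+2}_{j+1}[\phi^{n+2}_\ell-x]$. We must show that $\delta_\ell>0$. By \eqref{geg1} and \eqref{R2},
$$
\ell(\ell+n)\delta_\ell-(\ell-1)(\ell+n-1)\delta_{\ell-2}=\frac{2\ell+n-1}2\big(\lambda_\ell\,y_j(\lambda_\ell)-n\,y_j(n)\big).
$$
The right-hand side is positive, because $y_j(\lambda_\ell)>y_j(n)\ge0$. Since $\delta_1=0$ and $\delta_2>0$, the claim follows by induction on $\ell$.

\smallskip
{\bf The case $\ell=1$, $2j=n$.} The relation \eqref{geg2} remains true if we subtract $x$ from each of its three functions. We apply $L^{n+2}_{j+1}$, use \eqref{R1} and \eqref{R2}, and divide by $\lambda_\ell-n=(\ell-1)(\ell+n)$. For $\ell\ge2$ and all $j\ge0$, we obtain
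\begin{multline*}
(n-1)(\ell+n+2)\,q^{n+2}_{j+1}(\lambda^{n+2}_\ell)=\tfrac{\ell+2n-2}2\,y_j(n)\\
+(\ell+n-1)\Big((N-4)q_{j+1}(\lambda_\ell)+\tfrac{(\ell+n)(\ell+n-2)}2q_j(\lambda_\ell)\Big).
\end{multline*}
Both sides are polynomials in $\ell$, so the identity holds for $\ell=1$. We claim that, for even $n$ and $j\ge n/2$,
$$
(-1)^{j-n/2}q_j(n)\ge0,
$$
with strict inequality if $j=n/2$. By \eqref{ward} and Lemma \ref{signs}(iii), $(-1)^{j-n/2}y_j(n)\ge0$ in this range. As $N-4<0$, the identity carries the claim from $n$ to $n+2$.

For $n=2$, we have $q_1=1/6$. Let $j\ge2$. The invariant $a_{2j}$ of a surface is a polynomial in $\scal-2$ and its covariant derivatives. For metrics of area $4\pi$ on $\s^2$, the linear terms integrate to zero by the Gauss-Bonnet theorem. Since $\scal^\bullet[\varphi]=-2(\Delta+2)\varphi$, the Hessian of $I_j$ is a polynomial in $\Delta$ divisible by $(\Delta+2)^2$. This Hessian equals $N\int\varphi\,a_{2j}^\bullet[\varphi]\,dv$ with $N<0$. So \eqref{lin} gives $q_j(2)=0$, and the claim holds for $n=2$.\hfill$\square$

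\section{Extremal properties}\label{s-ext}

Let $\Ric(g)=(n-1)g$. By the Lichnerowicz-Obata theorem \cite{Ob}, the positive eigenvalues of $-\Delta$ are at least $n$, and $n$ occurs only on the round sphere. Let $X$ be the orthogonal complement of $\ker\Delta(\Delta+n)$ in $C^\infty(M)$.

If $\varphi$ is small in $C^0$, then a rescaling and a conformal diffeomorphism, both close to the identity, transform $e^{2\varphi}g$ into a metric whose conformal factor lies in $X$. This needs proof only on $\s^n$. There, write $\Phi^*(e^{2\varphi}g)=e^{2\varphi_\Phi}g$. A change of variables shows that the projection of $\varphi_\Phi$ to $\ker(\Delta+n)$ depends smoothly on $\Phi$ and $\varphi\in C^0$. At $(\mathrm{id},0)$ it is a submersion in $\Phi$, so the implicit function theorem applies.

\begin{lemm}\label{local}
Let $\F$ be the integral of a homogeneous local Riemannian invariant, and let $g$ be a critical point of $\F|_{[g]_1}$. Assume that $\F^{\bullet\bullet}[\varphi]\ge c\|\varphi\|_{L^2}^2$ on $X$ for some $c>0$. Then $\F$ has a strict local minimum at $g$.
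\end{lemm}

\begin{proof}
We make $\F$ scale invariant by a power of the volume. By the above, it suffices to consider small $\varphi\in X$. For large $m$, the function $\varphi\mapsto\F(e^{2\varphi}g)$ is smooth on the Sobolev space $H^m$. Near $0$, the remainder in its second-order Taylor formula is at most
$$
C\|\varphi\|^3_{H^m}\le C'\|\varphi\|_{L^2}^2\|\varphi\|_{H^{3m}}.
$$
The quadratic term dominates this if $\|\varphi\|_{H^{3m}}$ is small.
\end{proof}

The hypothesis of the lemma holds whenever the Hessian is a polynomial in $-\Delta$ which is positive at all eigenvalues $\lambda>n$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
We normalize the curvature to be $1$. The eigenvalues $\lambda>n$ of $M$ are among the $\lambda_\ell$ with $\ell\ge2$. By Proposition \ref{hessian} and Lemma \ref{local}, we have to find the sign of $\Theta$ at these points.

If $N=2$, then $k=1$, and $\alpha_j=0$ by \eqref{ward}. Thus $\Theta(\lambda)=\alpha_{j-1}\lambda>0$. From now on let $N\ge3$, so that $\alpha_j>0$ and $\alpha_{j-1}>0$.

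Let $D^2\ge N$. By Theorem \ref{pos}, the three terms in \eqref{theta} are non-negative. The first is positive if $k=0$, and the last is positive if $k\ge1$.

Let $D^2<N$. By \eqref{ward} and \eqref{q2},
$$
\Theta(0)=\frac{D\alpha_j}n\big(2j(D-1)+(n-1)(N-D)\big)\ge0.
$$
Next, \eqref{e5}, \eqref{first} and Lemma \ref{convex} give $(N-2)L_j[\sigma^2]\le\frac{n(n-4)}4\alpha_{j-1}$. Using \eqref{q2} and $(N^2-D^2)/N\ge N-D^2$, we conclude that
$$
\Theta(\lambda_2)-\Theta(0)\ge(N-D^2)\Big(\frac12-\frac{n-4}{8(n+2)}\Big)\alpha_{j-1}\lambda_2>0.
$$
If $j\le2$, then $\Theta$ is affine, and hence positive for all $\lambda>0$. If $j\ge3$, then \eqref{lead} shows that $\Theta$ has degree $j-1$ and a negative leading coefficient. So it is negative at all but finitely many eigenvalues. It is positive at $\lambda_2$, which is an eigenvalue on $\s^n$ and on $\mathbb{RP}^n$. This proves the theorem.

For $k=0$ and $N=1$, the Hessian $\int\varphi\,a_{2j}^\bullet[\varphi]\,dv$ has the sign $(-1)^{j+1}$ on $X$ by Theorem \ref{pos}. For $N=2$, the coefficient $a_{2j}$ vanishes on the conformal class by \eqref{ward} and \eqref{known}. For $N=0$, the functional $I_j$ is conformally invariant.
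\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{einstein}]
Let $\Ric(g)=(n-1)g$. Here $j=2$, $N=n-4$ and $D=0$, so $g$ is critical. The classical formulas for $a_2$ and $a_4$ (\cite{J}, Section 14.2) show that $a_2(g)=-n(n-4)/12$ and that, for all metrics,
$$
I_2=\frac1{180}I_W+\int_M(c_1\scal^2+c_2|\Ric_0|^2)\,dv,\qquad I_W=\int_M|W|^2dv.
$$
Here $W$ is the Weyl tensor, $\Ric_0$ is the trace-free Ricci tensor, and $c_1,c_2$ depend only on $n$.

At $g$, the second summand has a gradient which is a constant multiple of $g$. By \eqref{bochner}, its second conformal variation is a polynomial in $\Delta$. The constant and the polynomial depend only on $n$. Apart from the contribution of $I_W$, the Hessian is therefore given by the formula of Proposition \ref{hessian}. By \eqref{lead} and $\Theta(0)=0$,
$$
\Theta(\lambda)=N\lambda\Big(\frac{n(n-4)}{24}-\frac{n-6}{60}\Big).
$$
For $I_W$, we have $I_W''[\varphi]=N^2\int|W|^2\varphi^2dv$. At an Einstein metric, $W$ is divergence-free and its contractions with $\Ric$ vanish. Hence
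$$
2\,dI_W(h)=\int_M\big(|W|^2\tr h-4W_{iabc}W_l{}^{abc}h^{il}\big)dv.
$$
The rule \eqref{rule} replaces $\kappa^2$ by $-N$, and $h$ by $N^2(\varphi^2g-d\varphi\otimes d\varphi)+N|d\varphi|^2g$. In \eqref{sv}, the terms $|W|^2\varphi^2$ and $|W|^2|d\varphi|^2$ then cancel. We arrive at
\begin{multline*}
(-1)^{\frac n2}\A^{\bullet\bullet}_{(4,n-4)}[\varphi]\\
=\gamma N^2\int_M\Big(\frac{5n^2-22n+12}{120}\,\varphi\,\Delta(\Delta+n)\varphi+\frac1{45}|W(\nabla\varphi,\cdot,\cdot,\cdot)|^2\Big)dv.
\end{multline*}
Both coefficients are positive, so Lemma \ref{local} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{det}]
Since $a_n$ is constant, \eqref{known} shows that $g$ is critical and that the left-hand side of \eqref{det-hess} equals $-2\int\varphi\,a_n^\bullet[\varphi]\,dv$. Theorem \ref{pos} gives the first assertion with $\Pi=4q_{n/2}$.

For the inequality, let $\F(\varphi)$ be $(-1)^{n/2}$ times the scale invariant expression
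$$
(4\pi)^{\frac n2}\log\frac{\det(-P_2(\hat g))}{\det(-P_2(g))}+\frac2nI_{n/2}(g)\log\frac{\operatorname{vol}(\hat g)}{\operatorname{vol}(g)}.
$$
We may assume that $\varphi\in X$ and that $\|\varphi\|_\infty$ is small. The Hessian has order $n$ and is positive on $X$. So it is bounded below there by $c\|\varphi\|^2_{H^{n/2}}$ with $c>0$. It suffices to show that the Taylor remainder is $O(\|\varphi\|_\infty\|\varphi\|_{H^{n/2}}^2)$.

This is clear for the volume term. By \eqref{known}, the determinant term equals
$$
-2\int_0^1\int_M\varphi\,e^{n\tau\varphi}a_n(e^{2\tau\varphi}g)\,dv_g\,d\tau.
$$
It is a finite sum of integrals of contractions of $\nabla^{i_1}\varphi\otimes\dots\otimes\nabla^{i_p}\varphi$ with $i_1+\dots+i_p\le n$. The remainder consists of the terms with $p\ge3$. After partial integration, all $i_a$ are at most $n/2$. Choose integers $m_a$ with $i_a\le m_a\le n/2$ and $\sum m_a=n$. The Gagliardo-Nirenberg inequality gives
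$$
\|\nabla^{i_a}\varphi\|_{L^{n/m_a}}\le C\|\varphi\|_\infty^{1-2m_a/n}\|\varphi\|_{H^{n/2}}^{2m_a/n}.
$$
By H\"older's inequality, each such term is $O(\|\varphi\|_\infty^{p-2}\|\varphi\|^2_{H^{n/2}})$, as required.
\end{proof}

Conjecture 13.1 of \cite{J} also prescribes the form of the Hessian at constant curvature $K\le0$ when $\ker P_2=0$, with no assertion on signs. This part follows as well. At constant curvature, $a_n^\bullet$ is a universal homogeneous polynomial in $\Delta$ and $K$, so it is determined by the case $K=1$.

\section{Further results, comments and open problems}\label{s-open}

\subsection{Examples}
The recursions of Section \ref{s-rec}, together with \eqref{lead} and \eqref{ward}, allow one to compute the polynomials $q_j$. For $n=4,6,8$, the polynomial $\Pi$ equals
$$
\frac{\lambda+2}{15},\qquad\frac{3\lambda^2+30\lambda+100}{630},\qquad\frac{5\lambda^3+140\lambda^2+1344\lambda+6440}{18900},
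$$
respectively. The first two agree with Section 14.5 of \cite{J}.

On $\s^{10}$, we have $\alpha_2=9$ and $\alpha_3=6$. From \eqref{lead}, \eqref{ward}, \eqref{q2} and \eqref{e5} we get $q_3=(\lambda^2+62\lambda+1512)/840$. Thus, on normalized eigenfunctions,
$$
\A_{(6,4)}^{\bullet\bullet}[\varphi]=\frac1{840}\lambda(\lambda-10)(\lambda-1828).
$$
This has the conjectured sign on harmonics of degree $2\le\ell\le38$, and the opposite sign for $\ell\ge39$.

\subsection{General Einstein metrics}
In the case $j=n/2-1$ of Theorem \ref{main}, constant curvature cannot be replaced by the Einstein condition.

\begin{prop}\label{product}
Let $M^n=\s^2\times(\s^3)^p$ carry the Einstein product metric, where $p$ is a sufficiently large multiple of $4$. Then $(-1)^{n/2}\A_{(n-2,2)}$ has no local minimum at this metric.
\end{prop}

\begin{proof}
Here $N=2$ and $k=1$. By \eqref{known}, $I_j''[\varphi]=4\int a_{n-2}\varphi^2dv$. Moreover, $dI_j(h)$ is the pairing of $h$ with a fixed tensor, and $a_{n-4}$ is constant. By \eqref{sv}--\eqref{bochner}, the Hessian of $\A_{(n-2,2)}$ on normalized eigenfunctions is $\frac12a_{n-4}\lambda^2+O(\lambda)$. Since $n/2$ is odd, it suffices to prove that $a_{n-4}>0$.

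We rescale so that $\Ric(g)=g$. Each factor $\s^3$ contributes $e^{t/2}$ to the series $\sum a_{2i}t^i$. With \eqref{S2} below, we get
$$
i!\,a_{2i}=\int_0^\infty\Big(\nu^2+\frac14-b\Big)^i\frac{\pi\,d\nu}{\cosh^2\pi\nu},\qquad b=\frac{n(n-2)}{4(n-1)}-\frac p2<n.
$$
The range $\nu\ge n$ contributes at least $(n^2-n)^ie^{-2\pi n}$, and the rest at least $-n^i$. For $i=n/2-2$ and large $n$, the sum is positive.
\end{proof}

\subsection{Global extrema}
Branson's conjecture for $n\ge8$ remains open. Theorem \ref{det} shows that a counterexample would have to lie outside a $C^0$-neighbourhood of the round metric, and outside all images of that neighbourhood under the conformal group.

\section{Appendix}

Here we determine the signs of the numbers $\alpha_j=(-1)^ja_{2j}(\s^n)$. The proof uses \eqref{ward} and \eqref{shift}, but nothing from Section \ref{s-pos}.

\begin{lemm}\label{signs}
Let $n\ge2$, $j\ge0$ and $N=n-2j$.
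\begin{itemize}
\item[(i)] If $N\ge3$, then $\alpha_j>0$.
\item[(ii)] If $N\in\{0,1\}$, then $0<\alpha_{j+1}<-\alpha_j$.
\item[(iii)] If $n$ is even and $j\ge n/2$, then $(-1)^{j-n/2}\alpha_j<0$.
\end{itemize}
\end{lemm}

\begin{proof}
Evaluating \eqref{shift} at $o$ gives
\begin{equation}\label{diag}
K_t^{n+2}(o)=-\frac1{2\pi n}\Big(\partial_t+\frac{n(n-2)}4\Big)K^n_t(o).
\end{equation}
Equivalently, $n\alpha^{n+2}_{j+1}=(N-2)\alpha_{j+1}+\frac{n(n-2)}2\alpha_j$. We have $\alpha_0=1$, and \eqref{ward} shows that $\alpha_{j+1}=0$ if $N=4$. By induction on $n$, it therefore suffices to prove (i) for $N=3$. Below, $C$ denotes a positive constant depending only on $n$.

{\em Let $n=2p+3$.} We have $K^3_t(o)\sim(4\pi t)^{-3/2}e^{t/4}$. By \eqref{diag}, $K_t^n(o)$ is a positive multiple of $(-1)^pQ(\partial_t)K_t^3(o)$, where
$$
Q(z)=\prod_{i=1}^p\Big(z+i^2-\frac14\Big)=\sum_{l=0}^pQ_lz^l,\qquad Q_l>0.
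$$
Write $\sqrt{1-z/4}=\sum_{i\ge0}e_iz^i$. Then $e_0=1$, $e_i<0$ for $i\ge1$, and $|e_{i+1}|<|e_i|/4$. Moreover,
$$
t^{-3/2}e^{t/4}=\Gamma(-\tfrac12)\sum_{i\ge0}e_i\frac{t^{i-3/2}}{\Gamma(i-\frac12)}.
$$
With $S_i=\sum_lQ_le_{i+l}$, we obtain
$$
(\alpha_p,\alpha_{p+1},\alpha_{p+2})=C\,(S_0,2S_1,-4S_2).
$$
Wallis' product gives $Q(\frac14)/Q(0)<\pi/2$. So $S_0\ge2Q(0)-Q(\frac14)>0$, which proves (i) for $N=3$. Since $0<-4S_2<-S_1$, we also get (ii) for $N=1$.

{\em Let $n=2p+2$.} The Plancherel formula for the hyperbolic plane and the duality $a_{2i}(\s^2)=(-1)^ia_{2i}(\mathbb H^2)$ (see \cite{C}) give the identity of formal power series
\begin{equation}\label{S2}
\sum_{i\ge0}a_{2i}(\s^2)t^i=1+t\int_0^\infty e^{tz}\mu(z)\,dz=\int_0^\infty e^{t(\nu^2+1/4)}\frac{\pi\,d\nu}{\cosh^2\pi\nu}.
\end{equation}
Here $\mu(z)=1$ for $z\le\frac14$, and $\mu(\nu^2+\frac14)=1-\tanh\pi\nu$ for $\nu\ge0$. Now let $Q(z)=\prod_{i=0}^{p-1}(z+i(i+1))$. Then \eqref{diag} yields
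$$
\alpha_{n/2+i}=(-1)^{i+1}\frac C{i!}\int_0^\infty z^iQ(z)\mu(z)\,dz,\qquad i\ge0.
$$
This proves (iii). For (ii), we need the mean of $z$ with respect to $Q\mu\,dz$ to be less than $1$. It is enough to check this on $z=\nu^2+\frac14\ge\frac14$, where
$$
Q(z)\mu(z)\,dz=\frac{Q(\nu^2+\frac14)}{\cosh\pi\nu}\,2\nu e^{-\pi\nu}d\nu.
$$
The fraction is decreasing, because $\cosh\pi\nu=\prod_{i\ge0}(1+\nu^2/(i+\frac12)^2)$. Hence the mean is at most the mean of $\nu^2+\frac14$ with respect to $\nu e^{-\pi\nu}d\nu$. The latter equals $6/\pi^2+1/4<1$.
\end{proof}

\end{document}
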